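\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\wb}{\mathbf w}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\title{Three-term relations and toric degenerations of\\ Schubert and Richardson varieties from matching fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

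\begin{document}
\maketitle

\begin{abstract}
Clarke and Mohammadi showed that a monomial-free restriction of a block diagonal matching field ideal is the initial ideal of the corresponding Schubert variety, provided that this initial ideal is generated by quadrics. They conjectured that the proviso always holds. We prove their theorem without it, and extend the theorem to all Richardson varieties and to larger families of matching fields. Whether the degeneration is toric is decided by the three-term incidence relations alone. The conjecture itself is false: for the diagonal matching field on $\Fl_n$, $n\ge4$, the largest degree of a minimal generator is exactly $\lfloor n/2\rfloor$. We also prove a related conjecture of Bonala, Clarke and Mohammadi on Grassmannians.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines when a matching field degeneration of the flag variety restricts to a toric degeneration of a Schubert or Richardson variety. A coherent matching field \cite{SZ} selects one term of each Pl\"ucker form by means of a weight matrix. In favourable cases the Pl\"ucker ideal degenerates to the toric ideal of relations among the selected terms. A Schubert variety is cut out by Pl\"ucker variables, and setting these variables to zero in the toric ideal gives a natural candidate for its limit. The candidate is contained in the true initial ideal, and the difficulty is to prove equality.

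\medskip

The diagonal matching field gives the Gelfand--Tsetlin degeneration, in which Schubert varieties become reduced unions of toric varieties \cite{KoM}. Other toric degenerations of the flag variety come from block diagonal matching fields \cite{CM1}, from many of the matching fields $B^\sigma$ of Clarke, Mohammadi and Zaffalon \cite{CMZ}, and from Makhlin's triangular monomial orders \cite{Mak}. In the related PBW setting, Fourier \cite{Fou} constructed toric degenerations for a class of Schubert varieties.

The closest earlier work is that of Clarke and Mohammadi \cite{CM2}. For block diagonal matching fields they classified the Schubert varieties whose candidate ideal is monomial-free. Their Theorem~A identifies such a candidate with the initial ideal under the assumption that the latter is generated in degree two. They removed this assumption for the diagonal matching field, and conjectured that it holds for every block diagonal matching field and every Schubert variety. Bonala, Clarke and Mohammadi took up Richardson varieties in the preprint \cite{BCM0} and the subsequent papers \cite{BCM1,BCM2}. In \cite{BCM2} they prove the equality in the flag variety for the diagonal matching field. In \cite{BCM1} they prove it in the Grassmannian, where the non-diagonal cases again depend on a conjecture about quadratic generation.

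\medskip

Our Theorem~A removes the assumption. For the block diagonal matching fields, and for every $B^\sigma$ that gives a toric degeneration of the flag variety, it applies to all irreducible subvarieties cut out by Pl\"ucker variables. For triangular matching fields it applies to all Schubert varieties. Theorem~B makes the criterion explicit for Schubert varieties and all $B^\sigma$. Theorem~C disproves the conjecture of \cite{CM2} and gives the sharp degree bound in the diagonal case. Theorem~D proves the conjecture of \cite{BCM1}.

We keep from \cite{CM2} the comparison of the initial ideal with the kernel of a restricted monomial map. Instead of counting tableaux, we construct one point of the subvariety over a valued field whose coordinates have prescribed valuations. This is a realizability problem for valuated flag matroids \cite{BEZ}. Three-term incidence relations are known to govern such problems in the totally nonnegative setting \cite{JLLO,BEW}. Our argument uses no positivity.

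\medskip

\noindent{\bf Structure of the paper.}
Notation is collected in \S\ref{sec:prelim}, and the results are stated in \S\ref{sec:results}. Theorems A, B, C and D are proved in \S\ref{sec:lift}, \S\ref{sec:schubert}, \S\ref{sec:degrees} and \S\ref{sec:grass}, respectively.

\section{Preliminaries}\label{sec:prelim}

The field $\K$ is algebraically closed of characteristic zero. We write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. We abbreviate $J\cup\{a\}$ to $Ja$ or $J+a$, and $J\setminus\{a\}$ to $J-a$. For $w\in S_n$ we put $w[k]=\{w_1,\dots,w_k\}$. Initial forms consist of the terms of lowest weight.

\subsection{Flag varieties and their Schubert varieties}

Let $\K[P]=\K[P_J:\varnothing\ne J\subsetneq[n]]$, multigraded by the sizes of the sets $J$. The map $\varphi$ sends $P_J$ to the minor of a generic $n\times n$ matrix $(x_{ij})$ on rows $1,\dots,|J|$ and columns $J$. Its kernel $I_n$ is the ideal of the flag variety $\Fl_n$.

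\begin{definition}
A \emph{support} is a collection $T=\{J:P_J(V_\bullet)\neq0\}$ for some flag $V_\bullet$. The closed set $X_T\subseteq\Fl_n$ is defined by $P_J=0$ for $J\notin T$. Its multihomogeneous vanishing ideal in $R_T=\K[P_J:J\in T]$ is $I(X_T)$.
\end{definition}

An irreducible subvariety cut out by Pl\"ucker variables equals $X_T$, where $T$ is the support of its general point. This includes all Richardson varieties. For the Schubert variety $X(w)$ the support is
\[
T(w)=\{J: J\le w[\,|J|\,]\},
\]
where sets are compared entrywise after sorting.

The $k$-element members of a support $T$ are the bases of a matroid $T_k$. We put $T_0=\{\varnothing\}$ and let $Z_k=\bigcap_{J\in T_k}J$ be the set of coloops of $T_k$. Thus $j\in Z_k$ if and only if $V_k$ contains the unit vector $e_j$.

\begin{lemma}\label{lem:matroid}
Let $T$ be a support and $0\le k\le n-2$.
\begin{enumerate}
\item Every member of $T_{k+1}$ contains a member of $T_k$. In particular, $Z_k\subseteq Z_{k+1}$.
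\item If $j\in Z_{k+1}\setminus Z_k$ and $B\in T_{k+1}$, then $B-j\in T_k$.
\item If $W\in T_k$, $j\notin W$ and $Wj\notin T_{k+1}$, then $j$ lies in a common circuit of $T_k$ and $T_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is Laplace expansion. In part 2 we have $V_{k+1}=V_k\oplus\K e_j$. For part 3, represent the flag by a matrix. In its first $k$ rows, the columns $Wj$ satisfy a unique linear relation up to scaling, and this relation involves $j$. These columns are still dependent in the first $k+1$ rows, so they satisfy the same relation there. The columns occurring in it form a circuit of both matroids.
\end{proof}

\subsection{Matching fields}

Let $M$ be a real $n\times n$ matrix of weights for the $x_{ij}$ such that each $\varphi(P_J)$ has a single term $\pm x^{\alpha_J}$ of lowest weight. This choice of terms is a \emph{coherent matching field} $\Lambda$. We put $\alpha_\varnothing=0$. The \emph{column} of $J$ has entry $j$ in row $i$ when $x_{ij}$ divides $x^{\alpha_J}$.

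Let $\wb$ give $P_J$ the weight of $x^{\alpha_J}$. Let $\phi$ be the monomial map sending $P_J$ to the selected term, and let $F_\Lambda=\ker\phi$. We call $\Lambda$ \emph{toric} if $\ini_\wb(I_n)=F_\Lambda$. We call it \emph{triangular} if every entry in row $i$ of a column is at least $i$.

\begin{definition}
Let $\prec$ be a total order on $[n]$. In the matching field $B^\prec$, the two smallest elements of $J$ occupy rows $1$ and $2$ in $\prec$-increasing order. The other elements follow in the usual increasing order. A singleton occupies row $1$.
\end{definition}

These are the coherent matching fields $B^\sigma$ of \cite{CMZ}, with $i\prec j$ when $\sigma(i)>\sigma(j)$. For sets, $A\prec A'$ means that $a\prec a'$ for all $a\in A$ and $a'\in A'$. The \emph{block diagonal} matching field $B_\ell$ corresponds to the order
\[
\ell+1\prec\dots\prec n\prec1\prec\dots\prec\ell .
\]
Its weight vector $\wb_\ell$ comes from the matrix $M_\ell$ with second row $(\ell,\dots,1,n,\dots,\ell+1)$ and with $(i,j)$ entry $(i-1)(n+1-j)$ for $i\ne2$. Both $\ell=0$ and $\ell=n$ give the diagonal matching field.

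\begin{theorem}[{\cite[Theorem 3.3, Corollary 4.13]{CM1}, \cite[Theorem 2]{CMZ}}]\label{thm:known}
Each $B_\ell$ is toric, and $F_{B_\ell}$ is generated by quadrics. The matching field $B^\sigma$ is toric whenever $\sigma$ avoids $4123$, $3124$, $1423$ and $1324$.
\end{theorem}

\subsection{Restricted ideals and three-term relations}\label{sec:threeterm}

For a collection $T$ of subsets, $F_\Lambda|_T\subseteq R_T$ is obtained from $F_\Lambda$ by setting $P_J=0$ for $J\notin T$. We write $\phi_T$ for the restriction of $\phi$ to $R_T$. For $\Lambda=B_\ell$ and $T=T(w)$, the ideal $F_\Lambda|_T$ is the ideal $F_{n,\ell,w}$ of \cite{CM2}. A monomial \emph{survives} if it lies in $R_T$, and \emph{vanishes} otherwise.

If $\Lambda$ is toric and $T$ is a support, then, as in \cite{CM2,BCM1},
\begin{equation}\label{eq:sandwich}
\ker\phi_T\subseteq F_\Lambda|_T\subseteq\ini_\wb(I(X_T)).
\end{equation}
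The first inclusion is clear. For the second, if $g\in I_n$ and $\ini_\wb(g)|_T\ne0$, then $\ini_\wb(g)|_T=\ini_\wb(g|_T)$.

Order the group $\Gamma=\mathbb Z^{n\times n}$ by $M$-weight, breaking ties lexicographically. Taking the least exponent of a polynomial defines a valuation $\nu$ on $L=\K(x_{ij})$ with values in $\Gamma\cup\{\infty\}$, and $\nu(\varphi(P_J))=\alpha_J$. We use the convention $x^\infty=0$.

For distinct $a,b,c\notin U$, the ideal $I_n$ contains the \emph{three-term incidence relation} $(U;a,b,c)$. It is a signed sum of
\[
t_a=P_{Ua}P_{Ubc},\qquad t_b=P_{Ub}P_{Uac},\qquad t_c=P_{Uc}P_{Uab}.
\]
The \emph{value} of $P_IP_J$ is $\alpha_I+\alpha_J$. The lowest terms have coefficients $\pm1$ and must cancel, so the least of the three values occurs exactly twice. We call these two terms \emph{leading} and the third \emph{trailing}. In particular, two terms of equal value are the leading ones. The leading terms form a binomial in $F_\Lambda$.

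\begin{definition}
A support $T$ is \emph{compatible} with $\Lambda$ if, in each three-term incidence relation, the two leading terms both survive or both vanish.
\end{definition}

Since $T$ comes from a flag, no relation has exactly one surviving term. So each of the following is equivalent to compatibility:
\begin{itemize}
\item[(C1)] whenever some term survives, both leading terms survive;
\item[(C2)] whenever exactly one term vanishes, it is the trailing term.
\end{itemize}

\begin{lemma}\label{lem:trailing}
Let $\Lambda=B^\prec$.
\begin{enumerate}
\item If $c\notin J$ and at least two elements of $J$ are less than $c$, then $\alpha_{Jc}-\alpha_J$ depends only on $c$, on $|J|$ and on the elements of $J$ greater than $c$.
\item The trailing term of $(\varnothing;a,b,c)$ is $t_z$, where $z$ is the $\prec$-largest of $a,b,c$.
\item Let $a<b<c$ and $U\ne\varnothing$, and put $u=\min U$. The trailing term of $(U;a,b,c)$ is $t_c$ if $u<c$. The same holds if $u>c$ and either $\{a,b\}\prec\{c,u\}$ or $\{c,u\}\prec\{a,b\}$.
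\end{enumerate}
\end{lemma}

\begin{proof}
In part 1, inserting $c$ leaves the smaller entries in place and moves the larger ones down one row. In part 2, both terms other than $t_z$ have $z$ in row $2$ and the other two elements in row $1$.

In part 3, suppose first that $u<c$. Part 1 gives $\alpha_{Uac}-\alpha_{Ua}=\alpha_{Ubc}-\alpha_{Ub}$, so $t_a$ and $t_b$ have equal values. In the other case, both $t_a$ and $t_b$ have the $\prec$-smaller of the pairs $\{a,b\}$, $\{c,u\}$ in row $1$ and the other pair in row $2$. Their lower rows also agree.
\end{proof}

\section{Schubert and Richardson varieties inside flag varieties}\label{sec:results}

The following question was posed in \cite{CM2} for Schubert varieties and block diagonal matching fields.

\begin{question}
Given a toric matching field, for which $T$ is $\ini_\wb(I(X_T))$ a toric ideal?
\end{question}

\begin{thmA}
Let $\Lambda$ be a toric matching field and $T$ a support. Assume one of the following.
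\begin{itemize}
\item[\rm(i)] $\Lambda=B^\prec$ for some order $\prec$.
\item[\rm(ii)] For each $k\le n-2$ with $|Z_k|\le k-2$, no column of a member of $T_{k+1}$ has its bottom entry in $Z_k$.
\end{itemize}
Then the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $F_\Lambda|_T$ is monomial-free.
\item[\rm(2)] $T$ is compatible with $\Lambda$.
\item[\rm(3)] $\ini_\wb(I(X_T))=F_\Lambda|_T=\ker\phi_T$.
\item[\rm(4)] $\ini_\wb(I(X_T))$ is prime.
\end{enumerate}
\end{thmA}

\begin{corollary}\label{cor:main}
Conditions {\rm(1)--(4)} are equivalent in each of these cases.
\begin{itemize}
\item $X_T$ is any Richardson variety, and $\Lambda$ is any $B_\ell$ or any other toric $B^\sigma$.
\item $X_T$ is any Schubert variety, and $\Lambda$ is toric and triangular.
\item $X_T=X(w)$ with $1\in\{w_{n-1},w_n\}$, and $\Lambda$ is any toric matching field.
\end{itemize}
In particular, if $F_{n,\ell,w}$ is monomial-free, then it equals $\ini_{\wb_\ell}(I(X(w)))$, and this ideal is toric and generated by quadrics.
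\end{corollary}

\begin{proof}
The first case is (i). In the second, $[k]\in T_k$ gives $Z_k\subseteq[k]$, so (ii) holds. In the third, for $k\le n-2$ all $k$-subsets of $[k+1]$ lie in $T_k$, so $Z_k=\varnothing$. The last statement uses Theorem~\ref{thm:known}.
\end{proof}

\begin{thmB}
Let $n\ge3$. The support $T(w)$ is compatible with $B^\prec$ if and only if the following hold.
\begin{itemize}
\item[\rm(a)] There are no $i<j<l$ with $j\ge3$ and $w_j<w_l<w_i$.
\item[\rm(b)] If $w_1\ge w_2+2$, then $[w_2+1,w_1]\prec[w_2]$.
\item[\rm(c)] If $2\le w_1<w_2$, then $[w_1]\prec[w_1+1,w_2]$.
\end{itemize}
Hence, when $B^\prec$ is toric, these conditions characterize the $w$ for which $\ini_\wb(I(X(w)))$ is toric.
\end{thmB}

\begin{example}
For $B_\ell$ with $1\le\ell\le n$, conditions (b) and (c) together say that
\[
w_1=1,\quad\text{or}\quad w_1=w_2+1,\quad\text{or}\quad w_1<w_2\le\ell,\quad\text{or}\quad w_1>w_2=\ell .
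\]
In this case the monomial-free ideals $F_{n,\ell,w}$ were already classified in \cite{CM2}. For $n=4$ and $\ell=2$ we obtain the eleven permutations listed there:
\[
1234,\ 1243,\ 1324,\ 1342,\ 1432,\ 2134,\ 2143,\ 3214,\ 3241,\ 4231,\ 4321.
\]
\end{example}

The conjecture in \cite[\S3]{CM2} states that $\ini_{\wb_\ell}(I(X(w)))$ is generated in degree two for all $\ell$ and $w$. It was checked there for $n\le5$.

\begin{thmC}\leavevmode
\begin{enumerate}
\item For $n\ge4$, the largest degree of a minimal generator of $\ini_{\wb_0}(I(X(w)))$, as $w$ ranges over $S_n$, is $\lfloor n/2\rfloor$.
\item For $n\ge5$ and every $\ell$, there is $w\in S_n$ such that $\ini_{\wb_\ell}(I(X(w)))$ has a minimal generator of degree $\lfloor(n-1)/2\rfloor$.
\end{enumerate}
So the conjecture fails for every $n\ge6$, and it fails for every $\ell$ when $n\ge7$.
\end{thmC}

\begin{example}
Let $w=653214$. On $X(w)$, the projection of $V_5$ to the last three coordinates has rank at most two. Hence
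\[
\det\begin{pmatrix}P_4&P_5&P_6\\ P_{124}&P_{125}&P_{126}\\ 0&P_{12345}&P_{12346}\end{pmatrix}\in I(X(w)).
\]
Its initial form for $\wb_0$ is $P_4P_{125}P_{12346}$. By Lemma~\ref{lem:lower}, this cubic is a minimal generator of the initial ideal.
\end{example}

\begin{thmD}
Let $v\le w$ be $k$-subsets of $[n]$, let $X_w^v\subseteq\Gr(k,n)$ be their Richardson variety, and let $T$ be the collection of $k$-subsets $J$ with $v\le J\le w$. If $\Lambda=B^\prec$ is toric and $F_\Lambda|_T$ is monomial-free, then
\[
\ini_\wb(I(X_w^v))=F_\Lambda|_T=\ker\phi_T .
\]
For $\Lambda=B_\ell$ this ideal is generated by quadrics, as conjectured in \cite[Conjecture 1.2]{BCM1}.
\end{thmD}

\begin{remark}
We do not know whether Theorem~A holds when both (i) and (ii) fail. For $0<\ell<n$, Theorem~C gives only a lower bound on the largest degree.
\end{remark}

\section{Toric initial ideals}\label{sec:lift}

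In this section we prove Theorem~A. Put $\beta_J=\alpha_J$ if $J\in T_{|J|}$, and $\beta_J=\infty$ otherwise. For a matrix over $L$, let $p_J$ be its minor on rows $1,\dots,|J|$ and columns $J$. A \emph{$k$-lift} is a $k\times n$ matrix over $L$ with $\nu(p_J)=\beta_J$ whenever $|J|\le k$.

\begin{proposition}\label{prop:lift}
If $T$ is compatible with $\Lambda$ and {\rm(i)} or {\rm(ii)} holds, then an $(n-1)$-lift exists.
\end{proposition}

\begin{example}
For $w=4231$ only $P_{34}$ vanishes. A $3$-lift for $B_2$ is
\[
\begin{pmatrix}x_{11}&x_{12}&x_{13}&x_{14}\\ x_{21}&x_{22}&0&0\\ 0&0&x_{33}&x_{34}\end{pmatrix}.
\]
\end{example}

\begin{proof}[Proof of Theorem~A]
If exactly one leading term of a relation survives, then that term lies in $F_\Lambda|_T$. So (1) implies (2).

Assume (2). An $(n-1)$-lift is an $L$-point of $X_T$, so the map $R_T\to L$, $P_J\mapsto p_J$, kills $I(X_T)$. Elements of $L$ with distinct finite valuations are linearly independent over $\K$. Hence monomials of $R_T$ whose images under $\phi$ have distinct exponents are linearly independent modulo $I(X_T)$. In every degree $d$ we obtain
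\[
\dim (R_T/\ker\phi_T)_d\le\dim(R_T/I(X_T))_d=\dim\bigl(R_T/\ini_\wb(I(X_T))\bigr)_d .
\]
So both inclusions in \eqref{eq:sandwich} are equalities, which is (3). Clearly (3) implies (4).

The ideal $I(X_T)$ is stable under the diagonal torus of $\GL_n$ and contains no variable. The variables have distinct torus weights, so neither $I(X_T)$ nor its initial ideal contains a nonzero linear form. A prime ideal without variables is monomial-free. By \eqref{eq:sandwich}, (4) implies (1).
\end{proof}

We build the lift one row at a time, using the following data when it is available.

\begin{definition}
Let $0\le k\le n-2$ and $Z=Z_k$. A \emph{potential at level $k$} is a family $m_j\in\Gamma$, for $j\notin Z$, with two properties. First,
\begin{equation}\label{eq:potential}
\alpha_B\le\alpha_{B-j}+m_j\qquad\text{for all $(k+1)$-sets $B\supseteq Z$ and all $j\in B\setminus Z$.}
\end{equation}
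Second, for each $B\in T_{k+1}$ equality holds for exactly one $j$. We call this $j$ the \emph{pivot} of $B$.
\end{definition}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
The empty matrix is a $0$-lift. We extend a $k$-lift to a $(k+1)$-lift for $k\le n-2$. Put $Z=Z_k$. If $|Z|=k-1$, we apply Lemma~\ref{lem:tree}. Otherwise, by Lemma~\ref{lem:row}, it is enough to find a potential.

\textbf{Case 1.} Let $|Z|=k$. Take $m_j=\alpha_{Zj}-\alpha_Z$.

\textbf{Case 2.} Let $|Z|\le k-2$ and assume (ii). Let $m_j$ be the exponent of $x_{k+1,j}$. Expanding $\varphi(P_B)$ along its last row gives \eqref{eq:potential}, with equality exactly when $j$ is the bottom entry of the column of $B$. For $B\in T_{k+1}$ this entry lies outside $Z$.

\textbf{Case 3.} Let $|Z|\le k-2$ and assume (i). Lemma~\ref{lem:potential} provides a potential.
\end{proof}

\subsection{Adding a row}

\begin{lemma}\label{lem:row}
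If $T$ is compatible with $\Lambda$ and has a potential at level $k$, then every $k$-lift extends to a $(k+1)$-lift.
\end{lemma}

\begin{proof}
Put $Z=Z_k$. We first prove three claims.

\medskip
\noindent\textbf{Claim 1.} Let $Ubj\in T_{k+1}$ have pivot $j$, where $b\notin Z$, and let $a\notin Ubj$. If some term of $(U;a,b,j)$ survives, then $Ub\in T_k$ and $Uaj\in T_{k+1}$.

We have $Z\subseteq U$, so \eqref{eq:potential} gives
\[
\alpha_{Ub}+\alpha_{Uaj}\le\alpha_{Ub}+\alpha_{Ua}+m_j=\alpha_{Ua}+\alpha_{Ubj}.
\]
Thus $t_b=P_{Ub}P_{Uaj}$ is not trailing, and it survives by (C1).

\medskip
\noindent\textbf{Claim 2.} If $B\in T_{k+1}$ has pivot $j$, then $B-j\in T_k$.

If $j\in Z_{k+1}$, this is Lemma~\ref{lem:matroid}(2). Otherwise basis exchange gives $a\notin B$ with $B-j+a\in T_{k+1}$. Choose $b\in B$ with $B-b\in T_k$. Then $b\notin Z$, and we may assume $b\ne j$. For $U=B-b-j$, the term $P_{Uj}P_{Uab}$ survives. Claim 1 gives $B-j=Ub\in T_k$.

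\medskip
\noindent\textbf{Claim 3.} No pivot lies in a common circuit of $T_k$ and $T_{k+1}$.

For a $k$-set $I$ put $q(I)=\beta_I-\sum_{i\in I\setminus Z}m_i$. These are the valuations of the maximal minors of the $k$-lift after its columns are rescaled. By Claim 2, the pivot of $B\in T_{k+1}$ is the unique $j\in B$ that minimizes $q(B-j)$.

Suppose that a common circuit $C$ contains a pivot. Among the $B\in T_{k+1}$ whose pivot lies in $C$, choose one with $|B\cap C|$ largest. Let $j$ be its pivot and put $W=B-j\in T_k$. Since $C$ is dependent in $T_{k+1}$, there is $a\in C\setminus B$. The set $(W\cap C)+a\subseteq C-j$ is independent in $T_k$. So $W-b+a\in T_k$ for some $b\in W\setminus C$. Choose such a $b$ with $q(W-b+a)$ least, and note that $b\notin Z$.

Claim 1, with $U=W-b$, shows that $B'=B-b+a$ lies in $T_{k+1}$. As $|B'\cap C|>|B\cap C|$, the pivot $b'$ of $B'$ is not in $C$. Hence $b'\in W\setminus C$ and $b'\ne b$. Put $S=W-b-b'$. The three-term Grassmann--Pl\"ucker relation for the rescaled lift gives
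\[
q(Sbb')+q(Saj)\ge\min\{\,q(Sab')+q(Sbj),\ q(Sab)+q(Sb'j)\,\}.
\]
Both $q(Sbj)$ and $q(Sb'j)$ exceed $q(Sbb')$, because $j$ is the pivot of $B$. Also $q(Sab)\ge q(Sab')$ by the choice of $b$. Since $q(Sbb')$ and $q(Sab')$ are finite, it follows that $q(Saj)>q(Sab')$. This says that $q(B'-b')>q(B'-j)$, which is impossible for the pivot $b'$ of $B'$.

\medskip
Now append the row $y$, where $y_j=x^{m_j}$ if $j$ is the pivot of some member of $T_{k+1}$, and $y_j=0$ otherwise. The new minors are $p_B=\sum_{j\in B}\pm y_jp_{B-j}$. If $B\in T_{k+1}$, the summand at its pivot has valuation $\alpha_B$ by Claim 2, and all other summands have larger valuation. If $B\notin T_{k+1}$, every summand is zero by Claim 3 and Lemma~\ref{lem:matroid}(3).
\end{proof}

The next step is a form of the realization of trees in the tropical Grassmannian of lines \cite{SS}.

\begin{lemma}\label{lem:tree}
If $T$ is compatible with $\Lambda$ and $|Z_k|=k-1$, then every $k$-lift extends to a $(k+1)$-lift.
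\end{lemma}

\begin{proof}
Put $Z=Z_k$. The row space of the lift is spanned by the $e_z$ with $z\in Z$ and one further vector $u$, which we scale so that $p_{Zi}=\pm u_i$ for $i\notin Z$. After a row $y$ is appended, we have $p_{Zij}=\pm(u_iy_j-u_jy_i)$. The new minors that do not contain $Z$ are zero, as required. Let $E=\{i\notin Z:u_i\ne0\}$.

By (C1), for distinct $i,j,l\notin Z$ the minimum of
\begin{equation}\label{eq:trop}
\beta_{Zi}+\beta_{Zjl},\qquad\beta_{Zj}+\beta_{Zil},\qquad\beta_{Zl}+\beta_{Zij}
\end{equation}
occurs at least twice. For distinct $i,j\in E$ put $\delta_{ij}=\beta_{Zij}-\beta_{Zi}-\beta_{Zj}$. Then the minimum of $\delta_{ij},\delta_{il},\delta_{jl}$ also occurs at least twice.

We choose elements $s_i\in L$ for $i\in E$, one at a time, so that $\nu(s_i-s_j)=\delta_{ij}$. The first is $0$. Given a new index $i$, take an earlier $j$ with $\delta_{ij}$ largest, and put $s_i=s_j+cx^{\delta_{ij}}$ for a general $c\in\K$. Let $l$ be another earlier index. If $\delta_{jl}<\delta_{ij}$, then $\nu(s_i-s_l)=\delta_{jl}=\delta_{il}$. Otherwise $\delta_{il}=\delta_{ij}$ by maximality, and $\nu(s_i-s_l)=\delta_{ij}$ because $c$ is general.

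Put $y_i=u_is_i$ for $i\in E$, and $y_z=0$ for $z\in Z$. For $j\notin E\cup Z$, \eqref{eq:trop} shows that $\gamma_j=\beta_{Zij}-\beta_{Zi}$ does not depend on $i\in E$, and we put $y_j=x^{\gamma_j}$. Then $\nu(p_{Zij})=\beta_{Zij}$ whenever $i$ or $j$ lies in $E$. If neither does, then $p_{Zij}=0$, and $Zij\notin T$ by Lemma~\ref{lem:matroid}(1).
\end{proof}

\subsection{Potentials for the matching fields $B^\prec$}

\begin{lemma}\label{lem:potential}
If $\Lambda=B^\prec$ and $|Z_k|\le k-2$, then there is a potential at level $k$.
\end{lemma}

\begin{proof}
Put $Z=Z_k$ and fix $j\notin Z$. For $k$-sets $W\supseteq Z$ with $j\notin W$, let $f(W)=\alpha_{Wj}-\alpha_W$. Call $W$ \emph{low} if all elements of $W\setminus Z$ are less than $j$. If there is no low set, choose $m_j$ greater than all values of $f$.

Otherwise $f$ is constant on low sets, by Lemma~\ref{lem:trailing}(1) and $|W\setminus Z|\ge2$. Suppose that $W$ is not low, so that $c=\max(W\setminus Z)>j$. Comparing with a low set, we find $b<j$ with $b\notin W$. The set $U=W-c$ has an element less than $c$, so $t_c$ is trailing in $(U;b,j,c)$ by Lemma~\ref{lem:trailing}(3). Hence
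\[
\alpha_{Ub}+\alpha_{Ujc}<\alpha_{Uc}+\alpha_{Ubj},
\]
that is, $f(W)<f(Ub)$. So $f$ attains its maximum exactly on the low sets. Let $m_j$ be this maximum.

With these choices \eqref{eq:potential} holds, with equality exactly for $j=\max(B\setminus Z)$.
\end{proof}

\section{Compatible Schubert varieties}\label{sec:schubert}

\begin{proof}[Proof of Theorem~B]
Put $T=T(w)$ and $h_s(J)=|J\cap[s,n]|$. Then $J\in T$ if and only if $h_s(J)\le h_s(w[\,|J|\,])$ for all $s$. In particular, $T$ is closed under decreasing an element.

We test (C2) on a relation $(U;a,b,c)$ with $a<b<c$ and $|U|=k-1$. If $t_a$ and $t_c$ survive, then so does $t_b$. So there are two cases.

\medskip
\textbf{Case 1.} Only $t_a$ vanishes. Equivalently, $Uc,Uac\in T$ and $Ubc\notin T$.

For $k=1$ this means $a\le w_2<b<c\le w_1$. By Lemma~\ref{lem:trailing}(2), condition (C2) for all such triples is (b).

Let $k\ge2$, and choose $s$ with $h_s(Ubc)>h_s(w[k+1])$. Since $Uac\in T$, we have $a<s\le b$. Therefore
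\[
h_s(U)+1\ge h_s(w[k+1])\ge h_s(w[k])\ge h_s(Uc)=h_s(U)+1 .
\]
It follows that $w_{k+1}<s$. Let $\mu=\max w[k]\ge\max Uc$. The interval $[s,\mu]$ contains $h_s(U)+2$ elements of $Ubc$, but only $h_s(U)+1$ elements of $w[k+1]$. So it contains some $w_l$ with $l>k+1$, and the entries $\mu,w_{k+1},w_l$ violate (a). Thus under (a) this case does not occur for $k\ge2$.

Conversely, suppose that (a) fails at $i<j<l$, and put $k=j-1\ge2$. Take $a=w_j$, $b=w_l$, $c=\max w[k]$ and $U=w[k]-c$. Then only $t_a$ vanishes, whereas $t_c$ is trailing by Lemma~\ref{lem:trailing}(3). So (a) is necessary.

\medskip
\textbf{Case 2.} Only $t_c$ vanishes. Equivalently, $Ub,Ubc\in T$ and $Uc\notin T$.

For $k=1$ this means $a<b\le w_1<c\le w_2$. Condition (C2) for all such triples is (c).

It remains to show that (a), (b) and (c) make $t_c$ trailing when $k\ge2$. By Lemma~\ref{lem:trailing}(3) we may assume that $u=\min U>c$. Let $g<g'$ be the two smallest elements of $w[k]$. From $Ub\in T$ and $Uc\notin T$ we get
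\[
a<b\le g<c<u\le g' .
\]
So $g\ge2$, $g'\ge g+2$ and $g+1\notin w[k]$. If $g\notin\{w_1,w_2\}$, then the entries $w_1,g,g+1$ violate (a). Hence $g=\min(w_1,w_2)$ and $g'\le\max(w_1,w_2)$. Now (b) or (c) applies, and gives $\{c,u\}\prec\{a,b\}$ or $\{a,b\}\prec\{c,u\}$. So $t_c$ is trailing by Lemma~\ref{lem:trailing}(3).
\end{proof}

\section{Degrees of generators}\label{sec:degrees}

Call $M$ a \emph{Monge matrix} if $M_{i+1,j}-M_{i,j}$ is strictly decreasing in $j$ for each $i$. Then the diagonal of every minor of $(x_{ij})$ is its only term of lowest weight. So $M$ induces the diagonal matching field, whose ideal we denote by $F$. We deduce Theorem~C from two lemmas on Monge matrices, proved in \S\ref{sec:bounds}.

\begin{proof}[Proof of Theorem~C]
The matrix $M_0$ is Monge. So part 1, and part 2 for $\ell=0$, follow from Lemmas~\ref{lem:upper} and \ref{lem:lower}.

Let $\ell\ge1$ and $w_1=1$. Then $X(w)$ is identified with a Schubert variety $X(w')$ of flags on the coordinates $2,\dots,n$, and every $w'$ arises in this way. The variable $P_{1J}$ corresponds to $P_J$, and $I(X(w))$ is the extension of $I(X(w'))$ by the free variable $P_1$.

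The weight of $P_{1J}$ under $\wb_\ell$ is the weight of the diagonal term of $P_J$ for the following matrix $M'$, with columns $2,\dots,n$. Its first row has entry $\ell+1-j$ for $j\le\ell$ and entry $\ell$ for $j>\ell$. Its other rows are taken from rows $3,\dots,n$ of $M_\ell$. From one column to the next, the first row of $M'$ drops by at most $1$, while row $i\ge2$ drops by $i$. So $M'$ is Monge, and Lemma~\ref{lem:lower} applies with $n-1$ in place of $n$.
\end{proof}

\subsection{Initial ideals for the diagonal matching field}

Fix a Monge matrix $M$ and $w\in S_n$, and put $r(k,j)=|w[k]\cap[j,n]|$. A \emph{tableau} $\tau$ is a collection of increasing columns of length less than $n$. It defines a monomial $P_\tau$, and we put $x^\tau=\phi(P_\tau)$. Two tableaux give the same $x^\tau$ exactly when they are row-wise equal. Sorting the rows gives the unique semi-standard tableau in each such class.

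\begin{definition}
A \emph{chain} in $\tau$ is a sequence of cells in rows $i_1<\dots<i_s$ with entries $j_1<\dots<j_s$. It is \emph{forbidden} if $s>r(i_s,j_1)$.
\end{definition}

We use two known results.
\begin{itemize}
\item For $A=\varphi(\K[P])$, the initial algebra $\ini_M(A)$ is spanned by the $x^\tau$, and $F$ is generated by quadrics \cite[Chapter 14]{MS}.
\item Let $\mathfrak b_{k,j}$ be generated by the minors of size $r(k,j)+1$ on rows $[k]$ and columns $[j,n]$. Then $\mathfrak p=\sum\mathfrak b_{k,j}$ is the vanishing ideal of the matrices that represent points of $X(w)$ \cite{Ful92}. The initial ideals of $\mathfrak b_{k,j}$ and of $\mathfrak p$ are generated by the diagonals of their defining minors \cite[Theorem B]{KnM}. Our columns are in the reverse of the order used in these references.
\end{itemize}

Let $\widehat I=\varphi^{-1}(\mathfrak p)\subseteq\K[P]$. It is generated by $I(X(w))$ and the variables outside $T(w)$. So $\ini_\wb(\widehat I)$ and $\ini_\wb(I(X(w)))$ have the same minimal generators in degrees at least two. The next statement is an ideal-theoretic form of the degeneration of Kogan and Miller \cite{KoM}. We include a proof because we need it in every multidegree.

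\begin{proposition}\label{prop:diag}
We have $\ini_\wb(\widehat I)=F+\langle P_\tau:\tau\text{ has a forbidden chain}\rangle$.
\end{proposition}

\begin{proof}
Put $\mathfrak a=A\cap\mathfrak p$. For $f\in\widehat I$, the polynomial $\phi(\ini_\wb f)$ is either zero or $\ini_M\varphi(f)$. So $\ini_\wb(\widehat I)\subseteq\phi^{-1}(\ini_M\mathfrak a)$. Equality holds because both quotient rings have the Hilbert function of $A/\mathfrak a$.

The space $\ini_M\mathfrak a$ lies in $\ini_M(A)\cap\ini_M(\mathfrak p)$, which is spanned by the $x^\tau$ such that $\tau$ has a forbidden chain. It remains to show that each such $x^\tau$ lies in $\ini_M\mathfrak a$.

Since $\ini_M\mathfrak a$ is an ideal of $\ini_M(A)$, we may discard the columns that miss the chain. Let $k$ be the length of a longest remaining column, and suppose that this column contains the $p$-th cell of the chain. Replace the later cells of the chain by all lower cells of this column. With $j=j_1$, the new chain has length
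\[
p+k-i_p\ge s+k-i_s>r(i_s,j)+k-i_s\ge r(k,j).
\]
Put $r=r(k,j)$ and let $\lambda$ be the shape of $\tau$. Let $N$ be the number of semi-standard tableaux of shape $\lambda$ that have a chain of length greater than $r$ with entries at least $j$.

The graded piece $A_\lambda$ is the irreducible $\GL_n$-module with character the Schur polynomial $s_\lambda$, and it involves only the first $k$ rows of $(x_{ij})$. Restrict it to the group $\GL_{n-j+1}$ acting on the columns $[j,n]$. By the Littlewood--Richardson rule, the dimension of its isotypic component of type $\rho$ is the number of semi-standard tableaux of shape $\lambda$ whose entries at least $j$ form a skew tableau that rectifies to shape $\rho$. By Schensted's theorem, the number of rows of $\rho$ is the length of a longest chain among these entries. See \cite{Ful97} for both facts.

If $\rho$ has more than $r$ rows, this component lies in $\mathfrak b_{k,j}$. Indeed, this ideal is stable under the group, and highest weight vectors of weight $\rho$ are combinations of multiples of products of minors whose sizes are the column lengths of $\rho$ \cite{DEP}. Hence $\dim(A_\lambda\cap\mathfrak b_{k,j})\ge N$.

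On the other hand, $\ini_M(A_\lambda\cap\mathfrak b_{k,j})$ lies in the span of the monomials of the $N$ tableaux counted above. So it equals this span, which contains $x^\tau$.
\end{proof}

\subsection{The two bounds}\label{sec:bounds}

\begin{lemma}\label{lem:upper}
For a Monge matrix and any $w\in S_n$, the ideal $\ini_\wb(I(X(w)))$ is generated in degrees at most $\max(2,\lfloor n/2\rfloor)$.
\end{lemma}

\begin{proof}
Let $\tau$ have a forbidden chain. A \emph{segment} of a chain is a maximal run of successive cells lying in one column. Among all tableaux row-wise equal to $\tau$ and all their forbidden chains, choose a pair for which the number $m$ of segments is least.

Distinct segments lie in distinct columns. Otherwise we could replace the cells between two segments of one column by the cells of that column in the same rows, and so reduce $m$.

Suppose that a segment in column $I$ ends in row $i$ and the next segment, in column $I'$, starts in row $i+1$. In each of the rows $1,\dots,i$, put the smaller of the two entries of these columns in $I$ and the larger in $I'$. Both columns remain increasing, since both entries in row $i$ are less than the entry of $I'$ in row $i+1$. Now move the first of the two segments to the same rows of $I'$. Its entries weakly increase, so we still have a chain. This chain is forbidden because $r(k,j)$ is weakly decreasing in $j$. It has fewer segments, a contradiction.

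So a row is skipped between any two successive segments, and $2m-1\le n-1$. Modulo $F$, the monomial $P_\tau$ is therefore divisible by a monomial of degree $m\le\lfloor n/2\rfloor$ whose tableau has a forbidden chain. Now apply Proposition~\ref{prop:diag}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $2\le d\le n/2$, and put
\[
w=(2d,2d-1,\dots,d+2,\ d,d-1,\dots,1,\ d+1,\ 2d+1,\dots,n),\qquad J_s=[2s-2]\cup\{d+s\}.
\]
For a Monge matrix, $P_{J_1}\cdots P_{J_d}$ is a minimal generator of $\ini_\wb(I(X(w)))$.
\end{lemma}

\begin{proof}
Let $\tau$ have columns $J_1,\dots,J_d$. For $k<2d$ and $j\le2d$ we have
\[
r(k,j)=\begin{cases}\min(k,2d+1-j)&\text{if } j>d+1,\\ \min(k,2d-j)&\text{if } j\le d+1.\end{cases}
\]
So a chain in $\tau$ is forbidden exactly when its entries are $j,j+1,\dots,2d$ for some $j\le d+1$. The bottom cells of the columns form such a chain. Hence $P_\tau\in\ini_\wb(\widehat I)$.

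\medskip
\noindent\textbf{Claim 1.} Every forbidden chain in $\tau$ meets all $d$ columns.

The entry $d+s$ occurs at the bottom of $J_s$, in row $2s-1$, and otherwise only in row $d+s$. There is no row $2d$, so the chain takes $2d$ from the bottom of $J_d$. Suppose that $s<d$ and that the chain takes $d+s+1$ from row $2s+1$. Since $d+s\ge2s+1$, it must take $d+s$ from the bottom of $J_s$. The claim follows by descending induction.

\medskip
\noindent\textbf{Claim 2.} No monomial other than $P_\tau$ has image $x^\tau$.

Row $2s$ contains only the entry $2s$. Row $2s-1$ contains $d+s$ once, and its other entries equal $2s-1$. As $d+s\ge2s$, the entry $d+s$ has no cell below it. So it ends the unique column of length $2s-1$, and this determines all columns.

\medskip
By Claim 2, $P_\tau$ has coefficient zero in every element of $F$. By Claim 1, no proper divisor of $P_\tau$ has a forbidden chain. By Proposition~\ref{prop:diag}, $P_\tau$ has coefficient zero throughout the ideal generated by the elements of $\ini_\wb(\widehat I)$ of degree less than $d$. So it is a minimal generator.
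\end{proof}

\section{Richardson varieties inside Grassmannians}\label{sec:grass}

\begin{proof}[Proof of Theorem~D]
The case $k=1$ is trivial, so let $k\ge2$. Write $v=\{v_1<\dots<v_k\}$ and $w=\{w_1<\dots<w_k\}$. The inclusions \eqref{eq:sandwich} hold for $X_w^v$ with the same proof. The ideal $\ker\phi_T$ is prime, and $\dim X_w^v=\sum_i(w_i-v_i)$. So it suffices to show that the affine span of $\{\alpha_J:J\in T\}$ has dimension at most $\sum_i(w_i-v_i)$.

Row $i\ge3$ has entries in $[v_i,w_i]$ and contributes at most $w_i-v_i$. We show that the first two rows contribute at most $e=(w_1-v_1)+(w_2-v_2)$.

Let $E_i=[v_i,w_i]$, $E=E_1\cup E_2$ and $s=|E_1\cap E_2|$, so that $e=|E|+s-2$. Divide $E$ into $s+2$ classes: $E_1\setminus E_2$, $E_2\setminus E_1$, and the singletons of $E_1\cap E_2$. The two smallest elements of a member of $T$ lie in different classes. Moreover, for a pair $Q\subseteq E$, the set $Q\cup\{w_3,\dots,w_k\}$ lies in $T$ exactly when $Q$ meets two classes.

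\textbf{Case 1.} There are two classes and one of them is a singleton. Then only $e+1$ pairs occur, and the bound follows.

\textbf{Case 2.} Every class has at least two elements of $E$ outside it. Take distinct $a,a'$ in one class and distinct $b,b'\in E$ outside it. Each of the three ways of splitting these four elements into pairs gives a quadratic monomial, by adjoining $w_3,\dots,w_k$ to both pairs. Only the monomial of $aa'|bb'$ vanishes. The two splittings that do not pair the two $\prec$-smallest elements give a binomial in $F_\Lambda$. Since $F_\Lambda|_T$ is monomial-free, we get $\{a,a'\}\prec\{b,b'\}$ or $\{b,b'\}\prec\{a,a'\}$.

Hence each class with more than one element is an initial or final segment of $(E,\prec)$. So the classes are linearly ordered by $\prec$, and the $s$ middle classes are singletons. The last class does not occur in row $1$, and the first does not occur in row $2$. The first two rows therefore involve at most $|E|+s$ variables $x_{ij}$. The exponents in each row sum to one, so these rows contribute at most $|E|+s-2=e$.

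Finally, for $\Lambda=B_\ell$ the ideal $F_\Lambda|_T$ is generated by quadrics, by Theorem~\ref{thm:known}.
\end{proof}

\end{document}
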